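\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hP}{\widehat P}

\title{Twist number and Mahler measure: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Silver, Stoimenow and Williams proved that a bound on the twist number of an alternating link diagram gives a bound on the euclidean Mahler measure of its Alexander polynomial. We give a short proof, with the bound $32^n$ for twist number $n$. The same skein formula yields their bounds for the Jones and Homflypt polynomials of arbitrary diagrams. Their Homflypt length bound is false as printed, for want of a power of $t-1$. We prove it with this factor restored, which leaves its consequence for Mahler measure unchanged.
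\end{abstract}

\maketitle

\section{Introduction}

The \emph{Mahler measure} $M(f)$ of a nonzero Laurent polynomial $f$, in any number of variables, is the geometric mean of $|f|$ on the unit torus \cite{Mah}. It is multiplicative, and so it extends to rational functions. It takes the value $1$ on monomials and on $t\pm1$. In one variable, Jensen's formula gives
$$M\Big(b\prod_i(t-\alpha_i)\Big)=|b|\prod_i\max\{1,|\alpha_i|\}.$$
Silver, Stoimenow and Williams \cite{SSW} singled out the part of this product that comes from the zeros.

\begin{defn}
The \emph{euclidean Mahler measure} of a one-variable Laurent polynomial $f$ with leading coefficient $b$ is $M_e(f)=M(f)/|b|$. A factor $t^{1/2}$ is ignored, and we put $M(0)=M_e(0)=0$.
\end{defn}

The main theorem of \cite{SSW} has two parts. The first bounds the Jones and Homflypt polynomials of a diagram in terms of its twist number. For the Jones polynomial there are other treatments by Stoimenow \cite[Section 8]{Sto} and by Champanerkar and Kofman \cite{CK}, who obtain $M(V)\le 8^n$ for twist number $n$ from a short Kauffman bracket calculation.

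The second part bounds $M_e$ of the Alexander polynomial of an alternating diagram. This is the harder part, and we know of no proof other than the original one. Anti-parallel twisting makes the coefficients grow, and one must show that the leading coefficient keeps pace with the others. In \cite{SSW} this is first done for special alternating diagrams, using the spanning tree formula of Murasugi and Stoimenow \cite{MS} and an edge-exchange argument that extends forests to coherent trees. The general case then requires the decomposition into Murasugi factors and the multiplicativity of the leading coefficient.

We replace all of these steps by one observation, Lemma~\ref{add}. When the skein relation is used to shorten an anti-parallel twist in an alternating diagram, the absolute values of the leading coefficients \emph{add}. The bound then follows by induction. Besides the skein relation, this proof uses only the classical formulas for the degree and the determinant of an alternating link, which say nothing about twists. The degree formula is needed in \cite{SSW} as well.

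Some ingredients are not new. The formulas of Lemma~\ref{twist} are standard, and are equivalent to \cite[Lemmas 3.1 and 3.3]{SSW}. Applying such formulas once at each twist is the method of \cite{SSW} and \cite{CK}. The absence of cancellation for alternating diagrams goes back to the state sums of Crowell \cite{Cr1} and Kauffman \cite{Kau}, and Cromwell \cite{Crom} exploited it in skein calculations. Our contribution is to use it to run an induction on the ratio of length to leading coefficient.

\section{Statement of main theorem}

Diagrams are oriented and lie in $S^2$. A \emph{bigon} is a complementary disk bounded by two edges that join two distinct crossings. A \emph{twist} is a maximal row of bigons placed end to end, or a crossing that touches no bigon. The \emph{twist number} of a diagram counts its twists. A \emph{trivial split component} of a diagram is a component that passes through no crossing.

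The \emph{length} $\|f\|$ of a Laurent polynomial is the sum of the absolute values of its coefficients. Length is subadditive and submultiplicative. It bounds $|f|$ on the unit torus, so $M(f)\le\|f\|$.

The Homflypt polynomial $P_D(v,z)$ is $1$ for the unknot and satisfies
\begin{equation}\label{skein}
P_+=v^2P_-+vzP_0 .
\end{equation}
From now on $z=t^{1/2}-t^{-1/2}$, and we write $\hP_D(v,t)$ for the result of this substitution. The Jones and Alexander polynomials are
$$V_D(t)=\hP_D(t,t),\qquad \Delta_D(t)=\hP_D(1,t).$$
For a link of $m$ components, $z^{m-1}P_D$ lies in $\Z[v^{\pm1},z]$ \cite{LM}. Thus $\hP_D$ may have a pole at $t=1$, but $(t-1)^{m-1}\hP_D$ is a Laurent polynomial in $v$ and $t^{1/2}$.

\begin{thm}\label{main}
Let $n\ge1$, and let $D$ be a diagram with twist number at most $n$.

{\rm(1)} If $D$ has no trivial split components, then
$$(t+1)^nV_D\qquad\text{and}\qquad (t-1)^{2n-1}(v^2-1)^n(t+1)^n\hP_D$$
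are Laurent polynomials whose lengths are bounded in terms of $n$ alone.

{\rm(2)} If $D$ is alternating, then $M_e(\Delta_D)\le 32^n$.
\end{thm}

\begin{rem}
This is \cite[Theorem 2.1]{SSW} with two changes. The constant in (2) is explicit, and the factor $(t-1)^{2n-1}$ has been inserted in (1). Without that factor the Homflypt assertion is false for every $n$, even for knots (Example~\ref{torus}), and no smaller exponent will do (Example~\ref{split}). The argument of \cite{SSW} overlooks the poles at $t=1$; once they are cleared, it too gives the form stated here. The next corollary, which is \cite[Corollary 2.2]{SSW}, needs no change.
\end{rem}

\begin{cor}
The Mahler measures $M(V_D)$ and $M(\hP_D)$ are bounded in terms of the twist number of $D$.
\end{cor}

\begin{proof}
Adding a trivial split component multiplies $\hP_D$ by $(v^{-1}-v)/z$ and $V_D$ by $-t^{1/2}-t^{-1/2}$. These factors have Mahler measure $1$, as do the factors in Theorem~\ref{main}(1). Now use $M(f)\le\|f\|$.
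\end{proof}

\section{Twisting}

An \emph{$n$--box diagram} is a diagram together with $n$ disjoint disks, called \emph{boxes}, that contain all the crossings. Each box must meet the diagram in a $2$--string braid, possibly without crossings. A cap and a cup form the crossingless braid turned sideways, so a box may contain this tangle.

A diagram with twist number at most $n$ becomes an $n$--box diagram when we enclose each twist and add crossingless boxes as needed. (A row that closes up is cut at one bigon. Two rows can share a crossing only if both consist of the same two crossings, and then one box serves for both.)

A box is \emph{long} if it has at least three crossings, and \emph{short} otherwise. A long box is \emph{parallel} or \emph{anti-parallel} according to the orientations of its two strings.

Fix a long box of $D$, and let $q$ be the sum of its crossing signs. Let $D_j$ be the result of refilling the box with the braid of $|j|$ crossings whose signs have sum $j$. In the anti-parallel case we require $j\equiv q \pmod 2$, and we let $D_\infty$ be the result of refilling the box with a cap and a cup. The orientation outside the box is always retained. Note that $D$ and $D_q$ represent the same link.

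We define two diagrams $D'$ and $D''$, in which the box is short, and an integer $k$.
\begin{itemize}
\item \emph{Parallel box.} Write $q=r+k$, with $r=0$ if $q\ge0$ and $r=-1$ if $q<0$. Put $D'=D_r$ and $D''=D_{r+1}$.
\item \emph{Anti-parallel box.} Write $q=r+2k$, where $|r|\le2$ and $r$ has the same sign as $q$ (so $r=0$ only if $q=0$). Put $D'=D_r$ and $D''=D_\infty$.
\end{itemize}

\begin{lem}\label{twist}
We have $\hP_D=A\,\hP_{D'}+B\,\hP_{D''}$, where $A,B\in\Z[v^{\pm1},t^{\pm1/2}]$ are given by
\begin{align*}
A&=\frac{\lambda\mu^k-\mu\lambda^k}{\lambda-\mu}, & B&=\frac{\lambda^k-\mu^k}{\lambda-\mu} &&\text{for a parallel box,}\\
A&=v^{2k}, & B&=vz\,\frac{v^{2k}-1}{v^2-1} &&\text{for an anti-parallel box,}
\end{align*}
with $\lambda=vt^{1/2}$ and $\mu=-vt^{-1/2}$. For $F=A$ and for $F=B$,
\begin{equation}\label{bounds}
\|(v^2-1)(t+1)F(v,t)\|\le4,\qquad \|(t+1)F(t,t)\|\le2 .
\end{equation}
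If the box is parallel, then also $\|(t+1)F(1,t)\|\le2$.
\end{lem}

\begin{proof}
Write $P_j=\hP_{D_j}$. Apply \eqref{skein} at a positive crossing in the box of $D_{j+2}$, first inserting a cancelling pair of crossings if there is none. In the parallel and anti-parallel cases respectively, we get
\begin{equation}\label{rec}
P_{j+2}=v^2P_j+vzP_{j+1},\qquad P_{j+2}=v^2P_j+vzP_\infty .
\end{equation}
The first recurrence has characteristic roots $\lambda$ and $\mu$, and the second is solved by a geometric sum. Both can be run in either direction, so the formulas hold for all $k\in\Z$.

Since $\lambda-\mu=vt^{-1/2}(t+1)$, in the parallel case $(t+1)F$ is a sum of two signed monomials. In the anti-parallel case $A$ is a monomial and
$$(t+1)B=vt^{-1/2}\,(t^2-1)\,\frac{v^{2k}-1}{v^2-1}.$$
The bounds can be read off from these expressions.
\end{proof}

Applying Lemma~\ref{twist} once at each long box gives
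\begin{equation}\label{expand}
\hP_D=\sum_E F_E\,\hP_E .
\end{equation}
The sum has at most $2^n$ terms. Each $E$ is an $n$--box diagram whose boxes are all short, so it has at most $2n$ crossings. Each $F_E$ is a product of at most $n$ coefficients $A$ or $B$, one for each long box of $D$.

Now suppose that $D$ is alternating. Then all crossings in a box have the same sign, so $D'$ and $D''$ are obtained from $D$ by smoothing crossings, disregarding orientation. Any smoothing joins overcrossing ends to undercrossing ends. Hence $D'$, $D''$ and all the diagrams $E$ are again alternating.

Let $c(D)$ and $s(D)$ be the numbers of crossings and Seifert circles of $D$. Let $\tau(D)$ be the number of ways to smooth all the crossings, disregarding orientation, so that a single circle results. For connected $D$ this is the number of spanning trees of a checkerboard graph \cite{Kau}. We use two classical facts about a connected alternating diagram $D$, which need not be reduced.
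\begin{itemize}
\item[(a)] $\Delta_D\neq0$, and its degree, meaning its highest exponent of $t$, is $(c(D)-s(D)+1)/2$. This is the Crowell--Murasugi theorem \cite[Theorem 3.5]{Cr1}, \cite{Mu1}. Kindred \cite{Kin} gives a short modern proof.
\item[(b)] The coefficients of $\Delta_D$ alternate in sign, and $|\Delta_D(-1)|=\tau(D)$. See \cite{Cr1,Cr2,Mu2} or \cite[Chapter 13]{BZ}.
\end{itemize}
If $D$ is disconnected, then $\Delta_D=0$ and $\tau(D)=0$. So by (b),
\begin{equation}\label{det}
\|\Delta_D\|=\tau(D)\qquad\text{for every alternating diagram } D.
\end{equation}

Let $a(D)$ be the absolute value of the leading coefficient of $\Delta_D$, with $a(D)=0$ when $\Delta_D=0$.

\begin{lem}\label{add}
At a long anti-parallel box of an alternating diagram $D$,
$$\Delta_D=\Delta_{D'}+kz\,\Delta_{D''}\qquad\text{and}\qquad a(D)=a(D')+|k|\,a(D'').$$
\end{lem}

\begin{proof}
The first equation is Lemma~\ref{twist} at $v=1$. We show that its two summands do not cancel and that they have the same degree.

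A smoothing counted by $\tau(D)$ cuts across the braid at no more than one of the $|q|$ crossings in the box, since two cuts would leave a circle inside the box. With one cut, the box contains a cap and a cup. Hence $\tau(D)=\tau_0+|q|\,\tau(D'')$, where $\tau_0$ counts the smoothings with no cut in the box. Likewise $\tau(D')=\tau_0+|r|\,\tau(D'')$, with the same $\tau_0$. Since $|q|-|r|=2|k|$, equation \eqref{det} gives
$$\|\Delta_D\|=\|\Delta_{D'}\|+2|k|\,\|\Delta_{D''}\|\ \ge\ \|\Delta_{D'}\|+\|kz\,\Delta_{D''}\|.$$
So the triangle inequality is an equality here, and in each coefficient the absolute values of the two summands add.

Seifert's algorithm turns an anti-parallel box with $m\ge1$ crossings into a cap, a cup and $m-1$ small circles. Since $r\ne0$, it follows that $c-s$ is the same for $D$ and $D'$, and is one less for $D''$. By (a), each of $\Delta_D$, $\Delta_{D'}$ and $z\Delta_{D''}$ either vanishes or has degree $d=(c(D)-s(D)+1)/2$. Comparing the coefficients of $t^d$ gives the second equation.
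\end{proof}

\section{Proof of Theorem \ref{main}}

Regard $D$ as an $n$--box diagram.

\smallskip
(1) No component of $D$ avoids the boxes, so the same holds for each $E$ in \eqref{expand}. Thus $E$ has at most $2n$ components, as well as at most $2n$ crossings. Only finitely many oriented links have such diagrams. Let $K_n$ bound the lengths of the Laurent polynomials $V_E$ and $(t-1)^{2n-1}\hP_E$ for all of them. By \eqref{bounds} and \eqref{expand},
\begin{align*}
\|(t+1)^nV_D\|&\le 2^n\cdot2^nK_n,\\
\|(t-1)^{2n-1}(v^2-1)^n(t+1)^n\hP_D\|&\le 2^n\cdot4^nK_n .
\end{align*}

\smallskip
(2) We claim that every alternating $n$--box diagram $D$ with $l$ long anti-parallel boxes satisfies
\begin{equation}\label{claim}
\|(t+1)^n\Delta_D\|\le 2^l\,16^n\,a(D).
\end{equation}
We use induction on $l$.

Let $l=0$. We may assume $\Delta_D\neq0$, so that $a(D)\ge1$. Set $v=1$ in \eqref{expand}. All long boxes are parallel, so $\|(t+1)^nF_E(1,t)\|\le2^n$ by Lemma~\ref{twist}. Also $\|\Delta_E\|=\tau(E)\le2^{2n}$ by \eqref{det}. There are at most $2^n$ terms, and \eqref{claim} follows.

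Let $l>0$, and apply Lemma~\ref{add} at a long anti-parallel box. The diagrams $D'$ and $D''$ are alternating, and each has $l-1$ such boxes. Since $\|z\|=2$,
$$\|(t+1)^n\Delta_D\|\le 2^{l-1}16^n\big(a(D')+2|k|\,a(D'')\big)\le 2^l\,16^n\,a(D).$$
This proves \eqref{claim}.

Finally, $l\le n$, so if $\Delta_D\ne0$ then
$$M_e(\Delta_D)=\frac{M\big((t+1)^n\Delta_D\big)}{a(D)}\le\frac{\|(t+1)^n\Delta_D\|}{a(D)}\le32^n.$$
The proof is complete. \qed

\begin{rem}
For connected $D$, the exponent $2n-1$ in (1) can be replaced by $n$. Form a graph with a vertex for each component of $E$ and an edge for each box, joining the components of its two strings. This graph is connected because $D$ is, so $E$ has at most $n+1$ components. Thus for connected diagrams the statement in \cite{SSW} is repaired by changing $(t+1)^n$ to $(t^2-1)^n$.
\end{rem}

\section{Examples}

The first two examples account for the power of $t-1$ in Theorem~\ref{main}(1).

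\begin{exa}\label{torus}
Let $P_j$ be the Homflypt polynomial of the closed $2$--string braid with $j$ positive crossings. For $j\ge3$ this diagram has twist number $1$. We have $P_0=(v^{-1}-v)/z$ and $P_1=1$. At $z=0$, the first recurrence in \eqref{rec} gives
$$zP_{2k}=v^{2k}(v^{-1}-v),\qquad P_{2k+1}=v^2P_{2k-1}+v^{2k}(1-v^2).$$
Therefore $P_{2k+1}(v,0)=v^{2k}(k+1-kv^2)$. Evaluating at the point $v=\sqrt{-1}$, $t=1$ of the unit torus, we find
$$\|(v^2-1)^n(t+1)^n\hP_{2k+1}\|\ \ge\ 4^n(2k+1).$$
For each fixed $n$ this is unbounded in $k$. So the Homflypt assertion of \cite[Theorem 2.1(1)]{SSW} fails as printed.
\end{exa}

\begin{exa}\label{split}
Take $n$ disjoint copies of the closed $2$--string braid with four positive crossings. This diagram has twist number $n$, and its Homflypt polynomial is $P_0^{\,n-1}P_4^{\,n}$. By Example~\ref{torus}, both $\hP_0$ and $\hP_4$ have simple poles at $t=1$. The product has a pole of order $2n-1$, so no smaller power of $t-1$ makes it a Laurent polynomial.
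\end{exa}

The last example shows Lemma~\ref{add} at work.

\begin{exa}
Let $D$ be the alternating pretzel diagram with $2k_1+1$, $2k_2+1$ and $2k_3+1$ crossings in its three bands, where each $k_i\ge1$. All three twists are anti-parallel. The lemma replaces each of them by a single crossing or by a cap and a cup. Making the second choice zero, one, two or three times gives a trefoil, a Hopf link, an unknot or a disconnected diagram. These have $a=1,1,1,0$, so
$$a(D)=1+(k_1+k_2+k_3)+(k_1k_2+k_1k_3+k_2k_3).$$
The monomial $k_1k_2k_3$ is missing from the leading coefficient because its diagram is disconnected, and for that reason it is missing from every other coefficient too. For non-alternating diagrams a twist can enlarge the inner coefficients while the leading one stays fixed, and $M_e$ can then be unbounded \cite[Example 5.2]{SSW}.
\end{exa}

\end{document}
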